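\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=0.9cm}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sL}{\mathsf L}
\newcommand{\sd}{\mathsf d}
\newcommand{\cat}{\mathsf c_{\mathsf d}}
\DeclareMathOperator{\Cl}{Cl}
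\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Arithmetical invariants of orders of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{catenary degree, sets of lengths, non-hereditary orders, integral group rings}
\subjclass[2020]{16H10, 16U30, 11R27, 20C10}

\begin{abstract}
Let $R$ be a Hermite order with finite class group in a separable algebra over the quotient field of a Dedekind domain.
We prove that the set of distances and all catenary degrees of $R^\bullet$ are finite if every irreducible projective lattice over a completion of $R$ lies in a hereditary block.
Integral group rings of finite groups always satisfy this local condition.
If the algebra is central simple or the class group is trivial, we also obtain the Structure Theorem for Sets of Lengths.
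For split algebras over a DVR, we determine exactly the orders for which these conclusions persist under passage to matrix rings and adjunction of roots of a prime element.
\end{abstract}

\maketitle

\section{Introduction}

The non-zero-divisors of an order $R$ form a monoid $R^\bullet$ in which every non-unit is a product of atoms, usually in many ways.
For orders in number fields, three finiteness theorems keep this non-uniqueness under control (see \cite[Chapters 3 and 4]{GHK}).
The catenary degree is finite, so that any two factorizations of an element are linked by steps of bounded size.
The set of distances $\Delta(R^\bullet)$ is finite, so that sets of lengths have bounded gaps.
Finally, by the Structure Theorem for Sets of Lengths, these sets are periodic apart from bounded pieces at their ends.

For hereditary orders in central simple algebras over number fields, the same theorems follow from a transfer to zero-sum sequences, provided that stably free ideals are free \cite{Estes,Sme13,BS15,Sme19}.
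This proviso cannot be dropped \cite[Theorem 1.2]{Sme13}.
Baeth and Smertnig \cite{BS18} began the systematic study of non-hereditary orders.
For quaternion orders over a discrete valuation ring (DVR) they characterized finite elasticity, and they proved that catenary degrees and sets of distances are finite and that the Structure Theorem for Unions of Sets of Lengths holds.
Barendrecht \cite{Bar} constructed a transfer homomorphism over number fields and extended the result on elasticities to global quaternion orders and to tiled orders.

We take up the three finiteness theorems in arbitrary degree, both locally and globally.
It turns out that they are governed by the irreducible projective lattices.

Throughout, $D$ is a Dedekind domain with quotient field $K\ne D$, and $R$ is a $D$-order in a separable $K$-algebra $A$.
The \emph{blocks} of $R$ are the indecomposable ring direct factors of the completions $\widehat R_\fp$.
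A lattice $P$ over a block is \emph{irreducible} if $K\otimes_D P$ is a simple module.
We call a block \emph{thick} if none of its projective lattices is irreducible.
The class group $\Cl(R)$, the Hermite property, and the arithmetical invariants are recalled in Section~\ref{s-background}.
If $D$ is a DVR, then $R$ is Hermite and $\Cl(R)=0$.
If $D$ is a ring of algebraic integers, then $\Cl(R)$ is finite, and $R$ is Hermite whenever $A$ satisfies the Eichler condition.

\begin{theorem}\label{t-main}
Let $R$ be Hermite with $\Cl(R)$ finite, and suppose that every block of $R$ is hereditary or thick.
\begin{enumerate}
\item The set $\Delta(R^\bullet)$ is finite, and $\cat(R^\bullet)<\infty$ for every distance $\sd$.
This remains true if one also admits blocks that are orders in division rings.
\item The Structure Theorem for Unions of Sets of Lengths is valid in $R^\bullet$.
\item Suppose that $A$ is central simple or that $\Cl(R)=0$.
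Then the Structure Theorem for Sets of Lengths is valid in $R^\bullet$, and $\min\Delta(R^\bullet)=1$ if $R$ is not hereditary.
If $\Cl(R)=0$, there is an $M\in\bN$ such that
\[
[\min\sL(a)+M,\ \max\sL(a)-M]\subset\sL(a)\qquad\text{for all }a\in R^\bullet.
\]
\end{enumerate}
\end{theorem}

A block that is a local ring is thick unless it lies in a division ring, and thickness is Morita invariant.
Thus (1) contains the classical result for orders in number fields.
The theorem also contains the finiteness results of \cite{BS18} for non-Eichler orders in $M_2(K)$ over a complete DVR.
For these orders, (3) describes the individual sets of lengths and rules out $\min\Delta(R^\bullet)>1$, a possibility raised in \cite[Remark 1.2]{BS18}.

The hypothesis on the blocks is a familiar feature of modular representation theory, and this gives our main application.

\begin{corollary}\label{c-group}
Let $G$ be a finite group, and let $D$ be the ring of integers of a number field or of a $p$-adic field.
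If $DG$ is Hermite, then $(DG)^\bullet$ has finite catenary degrees and a finite set of distances, and it satisfies the Structure Theorem for Unions of Sets of Lengths.
This applies to $\bZ G$ whenever $G$ has no binary polyhedral quotient.
In the $p$-adic case, all conclusions of Theorem~\ref{t-main} hold for every $G$.
\end{corollary}

In the other direction, irreducible projective lattices are a real obstruction.
Let $B$ be a block over $\cO=\widehat D_\fp$, and let $\pi$ be a prime element of $\cO$.
The \emph{level} $\lev(B)$ is the largest $s\in\bN_0$ for which there are primitive idempotents $f,g\in B$ with
\[
fBf=\cO f\qquad\text{and}\qquad fBgBf=\pi^s\cO f.
\]
If there is no such $f$, we put $\lev(B)=0$.
For an Eichler order this is the usual level, and for a tiled order $(\pi^{m_{ij}}\cO)$ it is $\max_{i,j}(m_{ij}+m_{ji})$.

\begin{theorem}\label{t-converse}
Suppose that $\Cl(R)=0$, or that $\Cl(R)$ is finite and $A$ is central simple.
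If some block of $R$ has level at least $3$, then $\Delta(M_m(R)^\bullet)$ is infinite for all $m\ge 2\dim_KA$.
Hence all catenary degrees of $M_m(R)^\bullet$ are infinite, and the Structure Theorem for Sets of Lengths fails.
\end{theorem}

In particular, the finiteness results of \cite{BS18} for Eichler orders do not pass to matrix rings.
Together, the two theorems yield a characterization.

\begin{corollary}\label{c-iff}
Let $D$ be a DVR with prime element $\pi$, and suppose that $\widehat A$ is a product of matrix rings over $\widehat K$.
Write $R_k=R[t]/(t^k-\pi)$.
Then the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every block of $R$ is thick or a maximal order.
\item The catenary degrees of $M_m(R_k)^\bullet$ are finite for all $k,m\in\bN$.
\item $M_m(R_k)^\bullet$ satisfies the Structure Theorem for Sets of Lengths for all $k,m\in\bN$.
\item $\Delta(M_m(R_k)^\bullet)$ is finite for all $k,m\in\bN$.
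\item $\Delta(M_m(R_3)^\bullet)$ is finite for $m=2\dim_KA$.
\end{enumerate}
\end{corollary}

\begin{remark}
We do not obtain a criterion for each individual order.
Without base change, Theorem~\ref{t-converse} says nothing about blocks of level $1$ or $2$, nor about irreducible projective lattices whose endomorphism ring is larger than $\cO$.
We also leave open whether Theorem~\ref{t-main}(3) holds for group rings with non-trivial class group.
\end{remark}

The proofs avoid any classification of orders or of atoms.
In Section~\ref{s-thick} we show that a long product in a thick block has a short segment that is highly divisible in some corner ring, and that such a segment can be refactored very freely.
In Section~\ref{s-level} we construct elements whose factorizations are either very short or very long.
Section~\ref{s-global} brings in the hereditary blocks and completes the proofs of the results above.

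\section{Background}\label{s-background}

Intervals $[a,b]$ are intervals of integers, and $\subset$ allows equality.
Monoids are cancellative.
Modules are right modules unless stated otherwise, $\len$ denotes composition length, and the zero module counts as uniserial.
Two elements are \emph{associated} if they differ by unit factors on both sides.

\subsection{Factorizations and their invariants}

All monoids $H$ below have the property that each element is a product of only boundedly many non-units.
A \emph{(rigid) factorization} $a=u_1\cdots u_k$ into atoms is identified with the maximal chain $H\supsetneq u_1H\supsetneq\dots\supsetneq aH$ of principal right ideals.
The lengths $k$ that occur form the set $\sL(a)$.
The differences of adjacent elements in the sets $\sL(a)$ form $\Delta(H)$.

Let $\sd$ be a distance in the sense of \cite[\S3]{BS15}.
An \emph{$N$-chain} is a sequence of factorizations of one element in which neighbours have distance at most $N$.
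The \emph{catenary degree} $\cat(H)$ is the least $N$ such that any two factorizations of any element are joined by an $N$-chain.
We use only that $\sd$ is unchanged by multiplying both factorizations by a third one, and that distinct factorizations of lengths $k$ and $l$ have distance between $|k-l|$ and $\max\{k,l\}$.
In particular, $\sup\Delta(H)\le\cat(H)$.

Let $\cP(a)$ be the set of principal right ideals strictly between $aH$ and $H$.
We view it as a graph in which comparable ideals are adjacent.
Each factorization of $a$ of length at least $2$ runs through a single connected component.

\begin{lemma}\label{l-criterion}
Let $N\in\bN$.
Suppose that, whenever $\cP(a)$ is disconnected, each of its components carries a factorization of length at most $N$.
Then $\cat(H)\le N$.
\end{lemma}

\begin{proof}
We induct on $\max\sL(a)$; units and atoms have only one factorization.
Two factorizations through the same $bH\in\cP(a)$ are joined by an $N$-chain, by the induction hypothesis for $b$ and $b^{-1}a$.
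Adjacent vertices lie on a common factorization.
Hence all factorizations in one component are joined by $N$-chains.
Finally, two factorizations of length at most $N$ have distance at most $N$.
\end{proof}

Call a finite non-empty set $L\subset\bZ$ \emph{$(d,M)$-periodic} if
\[
(L+d\bZ)\cap[\min L+M,\ \max L-M]\subset L.
\]
The \emph{Structure Theorem for Sets of Lengths} holds in $H$ if there are $d,M\in\bN$ such that every $\sL(a)$ is $(d,M)$-periodic.
This is equivalent to the formulation in \cite[\S4.7]{GHK} by almost arithmetical multiprogressions with a common bound and differences in a finite set; one takes for $d$ a common multiple of the differences.
It implies that $\Delta(H)$ is finite.

Let $\mathcal U_k(H)$ be the union of all $\sL(a)$ containing $k$.
The \emph{Structure Theorem for Unions of Sets of Lengths} asserts that, for large $k$, these sets are almost arithmetical progressions with a common difference and bound.
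It holds if $\Delta(H)$ is finite and some $\mathcal U_k(H)$ is infinite, and it holds in finitely generated reduced commutative monoids \cite[Theorem 2.6 and Proposition 2.8]{Ger}.

Let $\cC$ be an abelian group of finite order $q$.
We write $\cF(\cC)$ for the free abelian monoid of sequences over $\cC$, and $|s|$ and $\sigma(s)$ for the number of terms and the sum of a sequence $s$.
Every sequence is the product of a zero-sum sequence and a zero-sum free one, and the latter has fewer than $q$ terms.
The monoid $\cB(\cC)$ of zero-sum sequences has the following properties.
\begin{enumerate}[label=\textup{(Z\arabic*)},leftmargin=1.2cm]
\item It satisfies the Structure Theorem for Sets of Lengths \cite[Theorem 5.3]{Ger}.
\item If $s,s'\in\cB(\cC)$ both arise from one sequence by deleting at most $n$ terms, then $|\min\sL(s)-\min\sL(s')|$ and $|\max\sL(s)-\max\sL(s')|$ are bounded in terms of $n$ and $q$.
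\end{enumerate}
For (Z2), choose a common zero-sum subsequence $s''$ that lacks at most $n+q$ terms of each of $s$ and $s'$.
In any factorization of $s$ or $s'$, the missing terms lie in at most $n+q$ atoms.
Refactoring these atoms gives a factorization of $s''$ whose length differs by a bounded amount, and conversely factorizations of $s''$ extend to $s$ and $s'$.

\subsection{Orders and their blocks}

Our reference for orders is \cite{Reiner}.
Almost all blocks of $R$ are maximal orders, and lattices over a block satisfy the Krull--Schmidt Theorem.

\begin{lemma}\label{l-corner}
Let $\Lambda$ be a finite product of blocks and $e\in\Lambda$ an idempotent.
For $x\in(e\Lambda e)^\bullet$ put $\tilde x=1-e+x$.
Then $y\mapsto\tilde y$ induces an isomorphism from the poset of principal right ideals of $e\Lambda e$ containing $x$ to the poset of principal right ideals of $\Lambda$ containing $\tilde x$.
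\end{lemma}

\begin{proof}
A right ideal containing $\tilde x$ has the form $(1-e)\Lambda\oplus I$ with $x\Lambda\subset I\subset e\Lambda$.
By Krull--Schmidt it is principal if and only if $I\cong e\Lambda$, that is, $I=y\Lambda$ with $y\in(e\Lambda e)^\bullet$.
Moreover, $y\Lambda\subset y'\Lambda$ is equivalent to $y\in y'e\Lambda e$.
\end{proof}

Let $T$ be the monoid of families $x=(x_B)$, indexed by the blocks, with $x_B\in B^\bullet$ and with $x_B\in B^\times$ for almost all $B$.
Such a family determines a locally free right ideal $I_x\subset R$, with $R/I_x\cong\bigoplus_BB/x_BB$.
Since $I_x/I_{xy}\cong R/I_y$, Schanuel's Lemma shows that
\[
\chi\colon T\to K_0(R),\qquad x\mapsto[R]-[I_x],
\]
is a homomorphism.
Its image generates the \emph{(locally free) class group} $\Cl(R)$.
We call $R$ \emph{Hermite} if stably free right ideals are free, so that $I_x$ is principal whenever $\chi(x)=0$.

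Suppose that $R$ is Hermite, and put $H=\ker\chi$.
Then $H=R^\bullet H^\times$.
If $a,b\in R^\bullet$ and $b^{-1}a\in T$, then $b^{-1}a\in R^\bullet$.
Hence $R^\bullet$ and $H$ have the same posets $\cP(a)$, and \emph{we may work in $H$} (compare \cite[Proposition 6.1]{BS18} and \cite[\S3]{Bar}).
An element of a product of some blocks is regarded as an element of $T$ by filling in components equal to $1$.

Finally, let $B$ be a hereditary block with $t_B$ isomorphism classes of simple modules; thus $t_B=1$ if $B$ is maximal.
We need the following facts (see \cite[\S39]{Reiner} and \cite{EG} for the first two).
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=1.2cm]
\item Every $B$-module of finite length is a direct sum of uniserial modules.
The composition factors of each of these run through all simple modules in a fixed cyclic order.
\item Two lattices $I'\subset I$ of the same rank are isomorphic if and only if all simple modules occur equally often in $I/I'$.
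\item For $x\in B^\bullet$, let $\nu(x)$ be this common multiplicity in $B/xB$.
Every atom of $B^\bullet$ has $\nu=1$, and there is a class $\gamma_B$ with $\chi(x)=\nu(x)\gamma_B$ for all $x\in B^\bullet$.
\end{enumerate}
To see (H3), note that a prime element $\pi$ of $\widehat D_\fp$ is a product of elements with $\nu=1$, by (H1) and (H2) applied to the indecomposable summands of $B$.
Every atom divides a power of $\pi$, and $B^\bullet$ is half-factorial by \cite[Theorem 4.4]{Sme19} (see \cite[\S1]{BS18}).
This gives the first assertion.
The simple $B$-modules have projective dimension one over $R$, and $\gamma_B$ is the sum of their classes in $K_0(R)$.

\section{Thick blocks}\label{s-thick}

In this section $R$ is Hermite, $q=|\Cl(R)|$ is finite, and $\Lambda\neq0$ is the product of the finitely many thick blocks of $R$.
Let $J$ be its Jacobson radical, let $Q$ be its semisimple quotient ring, and put $H_\Lambda=H\cap\Lambda^\bullet$.
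Let $\pi\in\Lambda$ be a central element whose component in each block is a prime element of the corresponding $\widehat D_\fp$.
Fix a maximal order $\Omega\supset\Lambda$ and $c\in\bN$ with $\pi^c\Omega\subset\Lambda$.

Let $e\in\Lambda$ be a non-zero idempotent and $n=\len(eQ)$.
Then $e\Omega$ is a direct sum of $n$ uniserial $\Omega$-lattices, and \emph{thickness says that $n\ge2$}.
The ring $e\Omega e$ is a product of matrix rings over the valuation rings of division algebras.
By the theory of elementary divisors \cite[\S17]{Reiner}, every $w\in(e\Omega e)^\bullet$ has the form
\begin{equation}\label{e-smith}
w=\varepsilon\,\delta_1^{m_1}\cdots\delta_n^{m_n},\qquad\varepsilon\in(e\Omega e)^\times,\ m_i\in\bN_0.
\end{equation}
Here, with respect to matrix units depending on $w$, the element $\delta_i$ is diagonal, with a uniformizer in position $i$ and ones elsewhere.

We call $x\in\Lambda^\bullet$ \emph{$N$-deep} if it is associated to $1-e+\pi^Nw$ for some idempotent $e\ne0$ and some $w\in e\Lambda e$.
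The proof of the next lemma begins with a pigeonhole argument on ranks of the kind used for linear semigroups (see \cite{Okn}).

\begin{lemma}\label{l-deep}
For every $N\in\bN$ there is a $\tau(N)\in\bN$ such that every sequence of $\tau(N)$ non-units of $\Lambda^\bullet$ has a segment of consecutive terms whose product is $N$-deep.
\end{lemma}

\begin{proof}
Choose $t\ge2$ with $J^t\subset\pi^N\Lambda$.
Let $r=\len(\Lambda/J)$ and $\tau(N)=t^r$.
Write $\rk x=\len((x\Lambda+J)/J)$.
Non-units have rank at most $r-1$, and $\rk xy\le\min\{\rk x,\rk y\}$.
Cut the sequence into $t$ equal parts, cut these again, and so on.
If each of the resulting segments with more than one term had smaller rank than one of its $t$ parts, then the segments with $t^i$ terms would have rank at most $r-1-i$.
For $i=r$ this is absurd.
So some segment has a product $y=y_1\cdots y_t$ with $\rk y=\rk y_i$ for all $i$.

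View $y_i$ as a map $P_i\to P_{i-1}$ between copies of the module $\Lambda$.
Choose a direct summand $W_t\subset P_t$ which reduces modulo $J$ to a complement of the kernel of $y$ on $P_t/P_tJ$, and put $W_{i-1}=y_iW_i$.
The maps $W_t\to P_i$ are injective modulo $J$, and hence are split injections.
Comparing ranks gives $y_iP_i\subset W_{i-1}+P_{i-1}J$.
Therefore $y$ maps $P_t/W_t$ into $(P_0/W_0)J^t$.

Write $P_0=W_0\oplus W'$ with $W_0=(1-e)\Lambda$ and $W'=e\Lambda$.
Then $P_t=W_t\oplus y^{-1}(W')$, and $y^{-1}(W')\cong W'$ by Krull--Schmidt.
Thus $y$ is associated to an element of $1-e+eJ^te$.
Since $y$ is not a unit, $e\ne0$.
\end{proof}

Consequently, an element with only one large elementary divisor has only short factorizations.

\begin{lemma}\label{l-uniserial}
Let $x\in\Lambda^\bullet$ and $N\in\bN$.
If $\pi^N(\Omega/x\Omega)$ is a uniserial $\Omega$-module, then $x$ is not a product of $\tau(N+1)$ or more non-units of $\Lambda^\bullet$.
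\end{lemma}

\begin{proof}
Otherwise $x$ has an $(N+1)$-deep factor.
Then $\Omega/x\Omega$ has a subquotient $e\Omega/\pi^{N+1}e\Omega$ with a non-zero idempotent $e\in\Lambda$.
So $\pi^N(\Omega/x\Omega)$ has the subquotient $e\Omega/\pi e\Omega$, which is decomposable by thickness.
\end{proof}

The next result extends the bound on minimal lengths known for finitely primary monoids of rank at least two \cite[Theorem 3.1.5]{GHK} and for non-Eichler quaternion orders \cite[\S5]{BS18}.

\begin{proposition}\label{p-short}
There is an $N_1\in\bN$ such that every product of $N_1$ atoms of $H_\Lambda$ has a factorization of length less than $N_1$.
In particular, $\min\sL(x)<N_1$ for all $x\in H_\Lambda$.
\end{proposition}

\begin{proof}
Put $n_0=\len(Q)$, $N_0=(n_0q+1)c$, and $L=(n_0+1)\,\tau(N_0+q+1)$.
We claim that every $N_0$-deep $x\in H_\Lambda$ has $\min\sL(x)<L$.

We may assume $x=1-e+\pi^{N_0}w$, with $w$ as in \eqref{e-smith}.
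Write $m_i=qk_i+r_i$ with $0\le r_i<q$, and set
\[
x_0=\pi^{N_0-ncq}\,\varepsilon\,\delta_1^{r_1}\cdots\delta_n^{r_n},\qquad x_i=(\pi^c\delta_i^{k_i})^q\quad\text{for }i\in[1,n].
\]
These elements lie in $e\Lambda e$, and $x=\tilde x_0\tilde x_1\cdots\tilde x_n$.
For $i\ge1$, the element $\tilde x_i$ is a $q$-th power in $\Lambda^\bullet$, so it lies in $H_\Lambda$.
Hence $\tilde x_0\in H_\Lambda$ as well.
The module $\Omega/\tilde x_0\Omega$ is annihilated by $\pi^{N_0+q}$.
For $i\ge1$, the module $\pi^{cq}(\Omega/\tilde x_i\Omega)\cong e\Omega/\delta_i^{qk_i}\Omega$ is uniserial.
The claim follows from Lemma~\ref{l-uniserial} with $N=N_0+q$.

Now let $N_1=L\,\tau(N_0)$, and group a product of $N_1$ atoms into packets of $L$ atoms.
By Lemma~\ref{l-deep}, some segment of packets is $N_0$-deep.
It consists of at least $L$ atoms and can be replaced by fewer.
\end{proof}

For the Structure Theorem we also need to change lengths by exactly one.

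\begin{proposition}\label{p-consecutive}
Suppose that $A$ is central simple or that $\Cl(R)=0$.
For every primitive idempotent $g\in\Lambda$ there is a $p\in(g\Lambda g)^\bullet$ such that $\tilde p\in H_\Lambda$ and $\sL(\tilde p)$ contains two consecutive integers.
\end{proposition}

\begin{proof}
By Lemma~\ref{l-corner} we may compute lengths in $H_g=\{x\in(g\Lambda g)^\bullet:\tilde x\in H_\Lambda\}$.
The differences of two lengths of a common element form a subgroup $d\bZ$ of $\bZ$, and we have to show that $d=1$.
Length modulo $d$ is a homomorphism $\lambda\colon H_g\to\bZ/d\bZ$ that takes the value $1$ on atoms.
It therefore suffices to prove $\lambda=0$.

By inverting the central element $\pi^qg$, we extend $\chi$ to $(gQg)^\times$ and $\lambda$ to the kernel $\cG$ of this extension.
By hypothesis, $gQg$ is simple or $\cG=(gQg)^\times$.
In both cases $\cG$ is the product of its intersections with the unit groups of the simple factors of $gQg$.
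Fix such a factor $M_n(F)$, with $F$ a division ring, and a primitive idempotent $\iota\in g\Omega g$ in this factor.

For $m>cq$ let
\[
\cX_m=H_g\cap\bigl(\pi^{cq}(g-\iota)+\pi^mg\Omega g\bigr).
\]
This set contains $(\pi^c(g-\iota)+\pi^m\iota)^q$.
Let $x=\pi^{cq}x'\in\cX_m$.
Modulo $\pi^{m-cq}$, the module $g\Omega/x'\Omega$ becomes $\iota\Omega/\pi^{m-cq}\iota\Omega$.
By Nakayama's Lemma it is a quotient of $\iota\Omega$, and hence is uniserial.
So Lemma~\ref{l-uniserial} bounds the lengths of all factorizations of elements of $\cX_m$.
Their maximum is non-increasing in $m$, and thus has a constant value $k$ for all $m\ge m_0$, for some $m_0>cq$.

Choose $x=u_1\cdots u_k\in\cX_m$ with atoms $u_i$ and with $m$ very large.
Then some $u_l$ has an elementary divisor in $M_n(F)$ that is divisible by $\pi^{m_0}$.
Write $u_l$ as in \eqref{e-smith}, with this divisor in the first position.
With the same matrix units, consider any $\theta=\diag(\beta,1,\dots,1)\in\cG$ with $\beta$ in the valuation ring of $F$.
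Then
\[
u_l\theta-u_l\in\pi^{m_0}g\Omega g\subset\pi g\Lambda g.
\]
Hence $u_l\theta$ is a non-unit of $H_g$, and $u_1\cdots(u_l\theta)\cdots u_k\in\cX_{m_0}$.
By the maximality of $k$, the element $u_l\theta$ is an atom.
Thus $\lambda(\theta)=0$.

Since the center of $F$ is infinite, the group generated by the elementary matrices in $\GL_n(F)$ is perfect.
It therefore lies in $\cG$ and in the kernel of $\lambda$.
Together with the elements $\theta$ it generates $\cG\cap\GL_n(F)$, because denominators of $\beta$ can be cleared by powers of $\pi^q$.
So $\lambda=0$.
\end{proof}

\begin{corollary}\label{c-pattern}
Under the hypothesis of Proposition~\ref{p-consecutive}, for every $\kappa\in\bN$ there is a $\tau'(\kappa)\in\bN$ with the following property.
Every sequence of $\tau'(\kappa)$ non-units of $\Lambda^\bullet$ has a segment whose product has a left divisor $p\in H_\Lambda$ such that $[y,y+\kappa]\subset\sL(p)$ for some $y\le\tau'(\kappa)$.
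\end{corollary}

\begin{proof}
Fix a complete set of orthogonal primitive idempotents $g$ of $\Lambda$, and choose elements $p_g$ as in Proposition~\ref{p-consecutive}.
Each $\sL(\tilde p_g^{\,\kappa})$ contains an interval $[y_g,y_g+\kappa]$.
Choose $N$ such that $\pi^Ng\in p_g^\kappa\,g\Lambda g$ for all $g$.
Every idempotent is conjugate to a sum of some of the $g$.
Hence every $N$-deep element has a left divisor associated to some $\tilde p_g^{\,\kappa}$.
Take $\tau'(\kappa)$ at least as large as $\tau(N)$ and all $y_g$.
\end{proof}

\section{Blocks of level at least three}\label{s-level}

Let $\cO$ be a complete DVR with prime element $\pi$.
In this section, lengths of modules are taken over $\cO$.
The construction rests on a lemma of linear algebra.

\begin{lemma}\label{l-rigid}
Let $F$ and $F'$ be free $\cO/\pi^n\cO$-modules of rank $j$.
Let $\theta\colon F\to F'$ be a homomorphism whose cokernel has length $j$ and is annihilated by $\pi^{n-1}$.
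Let
\[
0=U_0\subset\dots\subset U_k=F\qquad\text{and}\qquad0=U_0'\subset\dots\subset U_k'=F'
\]
be submodules with $\len U_i=\len U_i'$ and $\theta U_i=U_i'\cap\theta F$.
Suppose that $\pi$ annihilates all the modules $C_i=U_i'/(U_{i-1}'+\theta U_i)$.
Then $C_i=0$ implies $U_i=U_{i-1}$.
\end{lemma}

\begin{proof}
We induct on $j$.
If all $C_i$ vanish, then $\theta$ is surjective and $j=0$.
Otherwise let $i$ be the first index with $C_i\ne0$, and put $c=\len C_i$.
For $l<i$ we have $U_l'=\theta U_l$.
Comparing lengths, $\theta$ is injective on $U_{i-1}$.
Also $C_i=U_i'/\theta U_i$, and so $U_i\cap\ker\theta$ has length $c$.

Lift a basis of $C_i$ to $w_1',\dots,w_c'\in U_i'$, and choose $w_l\in U_i$ with $\theta w_l=\pi w_l'$.
Let $W$ and $W'$ be the spans of the $w_l$ and of the $w_l'$.
Then $W'\cap\theta F=\pi W'=\theta W$.
If $\sum d_lw_l=\pi v$ with $d_l\in\cO$ and $v\in F$, then
\[
\textstyle\sum d_lw_l'\in\theta v+\pi^{n-1}F'\subset\theta F,
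\]
and so all $d_l$ lie in $\pi\cO$.
Thus $W$ is free of rank $c$ over $\cO/\pi^n\cO$.
Its socle $\pi^{n-1}W$ is annihilated by $\theta$ and has length $c$, so it equals $U_i\cap\ker\theta$.
Hence $\len\pi W'=(n-1)c$, and $W'$ is free of rank $c$ too.

We have $W\cap U_{i-1}=0$, since $U_{i-1}$ meets the socle of $W$ trivially.
An element of $W'\cap U_{i-1}'$ has the form $\theta w=\theta u$ with $w\in W$ and $u\in U_{i-1}$.
Then $w-u\in U_i\cap\ker\theta\subset W$, and so $u=0$.
Thus $W'\cap U_{i-1}'=0$.

Now pass to the induced map $F/W\to F'/W'$ and to the images of the two chains.
The hypotheses hold again, with $j-c$ in place of $j$.
The module $C_i$ becomes zero, while $C_l$ and $U_l/U_{l-1}$ are unchanged for $l\ne i$.
The induction hypothesis finishes the proof.
\end{proof}

Let $B$ be a block over $\cO$ with primitive idempotents $f,g$ such that $fBf=\cO f$ and $0\ne fBgBf\subset\pi^3\cO f$.
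Put $X=gBf$ and $Y=fBg$.
Since the ambient algebra is semisimple, multiplication $Y\times X\to\cO$ is a nondegenerate pairing of lattices of the same rank $r\ge1$.
We work in the order
\[
\Gamma=\End_B\bigl(gB\oplus(fB)^{2r}\bigr)=\begin{bmatrix}gBg&X^{1\times2r}\\Y^{2r\times1}&M_{2r}(\cO)\end{bmatrix}.
\]
Let $X'\subset KX$ be the lattice dual to $Y$, so that $X\subset\pi^3X'$.
The columns
\[
P=X\oplus\cO^{2r}\ \subset\ P'=X'\oplus\cO^{2r}
\]
are left $\Gamma$-lattices.
For $b\in\Gamma^\bullet$ put $\ell(b)=\len(P/bP)=\len(P'/bP')$, the valuation of the determinant of $b$ on $KP$.
Let $\alpha(b)\in gBg$ be the upper left entry of $b$.

An atom $u$ of $\Gamma^\bullet$ has \emph{type I} if $\alpha(u)$ is a unit, and \emph{type II} otherwise.
An atom of type I is associated to an element $\diag(1,u_0)$ with $u_0$ an atom of $M_{2r}(\cO)^\bullet$.
It is therefore associated to $h=\diag(1,\dots,1,\pi)$, and has $\ell(u)=1$.

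Let $\xi$ be a row formed by a basis of $X$, let $\eta$ be a column formed by a basis of $Y$, and put $S=\eta\xi\in\pi^3M_r(\cO)$.
For $n\ge3$ define
\[
v_1=\begin{bmatrix}\pi&0&-\xi\\0&1&-\pi^{-2}S\\-\eta&\pi&\pi^{n-1}\end{bmatrix},\qquad
v_2=\begin{bmatrix}\pi&0&-\xi\\\eta&\pi^{n-2}&-\pi^{-1}S\\0&-1&-\pi\end{bmatrix},
\]
where the lower right entries are $r\times r$ blocks.
Their product is
\[
a_n=v_1v_2=\begin{bmatrix}\pi^2&\xi&0\\\eta&\pi^{-2}S+\pi^{n-2}&0\\0&0&-\pi^n\end{bmatrix}.
\]
On $P$, with the basis $\xi$ of $X$, the entries $(\xi,\eta)$ act as $(1,S)$.
On $P'$, with the basis dual to $\eta$, they act as $(S,1)$.
Row and column operations now give $\ell(v_1)=nr$ and
\begin{equation}\label{e-homogeneous}
P/a_nP\cong P'/a_nP'\cong(\cO/\pi^n\cO)^{2r}.
\end{equation}
On every simple left $K\Gamma$-module other than $KP$, the element $a_n$ acts as $\pi^2$.
So $a_n$, $v_1$, and $v_2$ lie in $\Gamma^\bullet$.

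\begin{proposition}\label{p-gap}
Every factorization of $a_n$ in $\Gamma^\bullet$ has at most $2r$ atoms of type II, and it has either no atom of type I or at least $n$ of them.
A factorization refining $a_n=v_1v_2$ has no atom of type I.
\end{proposition}

\begin{proof}
Let $a=a_n=u_1\cdots u_k$ with atoms $u_i$.
Since $XYX'\subset X\subset\pi^3X'$, the action of $\alpha(b)$ on $X'$ is multiplicative in $b$ modulo $\pi^3$.
So, however $a$ is written as a product, the product of the corresponding endomorphisms of $X'$ is $\pi^2$ times an automorphism.
For a segment $b=u_i\cdots u_l$ it follows that
\[
\alpha(b)X'=\alpha(u_i)\cdots\alpha(u_l)X'\supset\pi^2X'\supset X.
\]
Hence the modules
\[
Z(b)=P'/(P+bP')\cong X'/\alpha(b)X'
\]
have lengths that are additive along the factorization, with $\len Z(a)=2r$.
As $gBg$ is local, $Z(u_i)\ne0$ if and only if $u_i$ has type II.
This gives the first assertion.

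\emph{Case 1: $\pi Z(u_i)=0$ for all $i$.}
This is the case for factorizations refining $v_1v_2$, because $\alpha(v_1)=\alpha(v_2)=\pi$.
Let $\theta\colon F=P/aP\to F'=P'/aP'$ be induced by the inclusion; its cokernel is $Z(a)=X'/\pi^2X'$.
Put $b_i=u_1\cdots u_{k-i}$, $U_i=b_iP/aP$, and $U_i'=b_iP'/aP'$.
Then $U_i'/\theta U_i\cong Z(b_i^{-1}a)$, and the map from this module to $F'/\theta F$ has cokernel $Z(b_i)$.
By additivity of lengths the map is injective, that is, $\theta U_i=U_i'\cap\theta F$.
Moreover $C_i\cong Z(u_{k-i+1})$.
In view of \eqref{e-homogeneous}, Lemma~\ref{l-rigid} applies and shows that no atom has type I.

\emph{Case 2: $\pi Z(u_i)\ne0$ for some $i$.}
Let $\mu(u)=\len(Z(u)/\pi Z(u))$, so that $\sum_i\mu(u_i)\le2r-1$.
We claim that, if $u=u_i$ has type II, then $P'/uP'$ is generated over $\cO$ by $\mu(u)$ elements.

If not, some linear form $P'\to\cO/\pi\cO$ vanishes on $uP'$ but not on $P$.
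It is the reduction of a row $(y,\varphi)\in Y\oplus\cO^{1\times2r}=\Hom_\cO(P',\cO)$, and $\varphi$ is unimodular because $X\subset\pi X'$.
Choose a block lower triangular unit $\varepsilon\in\Gamma$ with $\alpha(\varepsilon)=1$ and last row $(y,\varphi)$.
The last row of $\varepsilon u$ is divisible by $\pi$.
So $\varepsilon u=hu'$ with $u'\in\Gamma$ and $\alpha(u')=\alpha(u)$.
Then $u'$ is not a unit, which contradicts the irreducibility of $u$.

Since $\pi^n$ annihilates $P'/uP'$, the claim gives $\ell(u)\le n\mu(u)$.
The atoms of type II thus contribute at most $(2r-1)n$ to $\ell(a)=2rn$, and there are at least $n$ atoms of type I.
\end{proof}

\section{Assembling the blocks: Proofs of the main results}\label{s-global}

Until the end of the proof of Theorem~\ref{t-main}, let $R$ be Hermite, let $\cC=\Cl(R)$ have finite order $q$, and let every block be hereditary, thick, or an order in a division ring.
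We keep the notation of Section~\ref{s-thick}; if there is no thick block, put $\Lambda=0$ and $N_1=1$.
The following lemma disposes of the blocks that are not thick.

\begin{lemma}\label{l-connected}
There is a $C\in\bN$ such that $\cP(a)$ is connected for every $a\in H$ with
\[
\sum_{B\text{ not thick}}\len(B/a_BB)>C.
\]
\end{lemma}

\begin{proof}
Only finitely many blocks are not hereditary.
So it suffices to treat two cases: the summand of one order in a division ring is large, or the sum over the hereditary blocks is large.

Let $B$ be an order in a division ring.
It contains all elements of sufficiently large valuation.
Let $p\in H$ be the central element with component $\pi^q$ at $B$ and $1$ elsewhere.
If $a_B$ has large valuation, then $a\in p^2H$, and in every decomposition $a=bb'$ one factor is divisible by $p$.
Thus every vertex of $\cP(a)$ is comparable to one of the vertices $ap^{-1}H\subset pH$.

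For the second case, let $V=R/I_a$.
For a subquotient $W$ of $V$, let $W_{\mathrm h}$ be the sum of its components $W_B$ at the hereditary blocks.
We identify $\cP(a)$ with the set of proper non-zero submodules of $V$ of the form $I_b/I_a$ with $b\in H$.
Call $W$ \emph{neutral} if $W=W_{\mathrm h}$, if at each $B$ all simple modules occur in $W_B$ with the same multiplicity $\nu_B$, and if $\sum_B\nu_B\gamma_B=0$.
Suppose that $U\subset U'\subset V$ and that $U'/U$ is neutral.
By (H2) and (H3), if one of $U$ and $U'$ has the form $I_b/I_a$ with $b\in H$, then so does the other.

Let $n=\dim_KA$, let $n_1$ be the number of hereditary blocks with $t_B>1$, and put $C_0=(q+n_1)qn^2$.
Call a neutral module \emph{small} if its length lies in $[1,C_0]$.
We claim that \emph{if $\len W_{\mathrm h}>C_0$, then $W$ has a small submodule and a small quotient}.
By (H1), each $W_B$ is a direct sum of uniserial modules, and there are at most $n$ summands because $W_B$ is generated by $n$ elements over $\widehat D_\fp$.
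If one summand has length at least $qt_B$, take its submodule and its quotient of that length.
Otherwise each $W_B$ has length less than $qn^2$, and so $W_B\ne0$ for at least $q$ blocks with $t_B=1$.
Some non-empty set of these blocks has $\sum\gamma_B=0$.
Take a simple submodule, respectively a simple quotient, at each block in this set.
This proves the claim.

Now suppose $\len V_{\mathrm h}>3C_0$, and let $U\in\cP(a)$.
If $\len U_{\mathrm h}>C_0$, then $U$ contains a small submodule.
Otherwise $U\subset U'$ with $V/U'$ small, and then $U'\in\cP(a)$ contains a small submodule.
So every vertex is connected to a small submodule of $V$.
If $U_1$ and $U_2$ are small submodules, the claim applied to $V/(U_1+U_2)$ gives a vertex containing both.
\end{proof}

To study lengths we use the $T$-block monoid
\[
H'=\{(x,s)\in\Lambda^\bullet\times\cF(\cC):\chi(x)+\sigma(s)=0\},
\]
as Barendrecht \cite{Bar} does over number fields.
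If all blocks are hereditary or thick, map $a\in H$ to $(a_\Lambda,s)$, where $s$ contains $\nu(a_B)$ copies of $\gamma_B$ for each hereditary block $B$.
This homomorphism sends non-units to non-units, and by (H3) every decomposition of the image of $a$ lifts to one of $a$.
It therefore preserves sets of lengths.

\begin{proof}[Proof of Theorem~\ref{t-main}]
(1) We verify the hypothesis of Lemma~\ref{l-criterion} with $N=(C+1)N_1$.
Let $\cP(a)$ be disconnected, and choose a shortest factorization in a given component.
By Lemma~\ref{l-connected}, all but at most $C$ of its atoms have unit components outside $\Lambda$.
If its length exceeds $N$, there are $N_1$ consecutive atoms of this kind, and Proposition~\ref{p-short} replaces them by fewer atoms.
They are not the whole factorization, so the old and the new factorization share a vertex of $\cP(a)$.
This contradicts minimality.
Hence $\sup\Delta(R^\bullet)\le\cat(R^\bullet)\le N$.

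From now on all blocks are hereditary or thick.
If $\Lambda=0$, then $H$ maps onto the finitely generated monoid of zero-sum sequences over the set of classes $\gamma_B$, and (2) and (3) follow from the facts in Section~\ref{s-background}.
So assume $\Lambda\ne0$.

(2) The $k$-th power of a non-unit of $H_\Lambda$ has a length of at least $k$ and a length below $N_1$.
Hence some $\mathcal U_l(R^\bullet)$ is infinite, and \cite[Theorem 2.6]{Ger} applies.

(3) Proposition~\ref{p-consecutive} gives $\min\Delta(R^\bullet)=1$.
We now work in $H'$, and write $O(1)$ for quantities bounded in terms of $R$ alone.
Call an atom $(x,s)$ \emph{heavy} if $x$ is a non-unit.
Then $s$ is zero-sum free, and so $|s|<q$.
Up to units, the other atoms lie in the central submonoid $\cB(\cC)$.
We always arrange factorizations so that the heavy atoms come first.
Applying Proposition~\ref{p-short} between the atoms with non-empty sequence shows that
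\begin{equation}\label{e-min}
\min\sL\bigl((x,s)\bigr)\le|s|+(|s|+1)N_1\qquad\text{for all }(x,s)\in H'.
\end{equation}

Fix $a=(x,s)$ in the image of $H$, and a zero-sum subsequence $s^\circ$ of $s$ with $|s|-|s^\circ|<q$.
Put $m=\min\sL(s^\circ)$ and $m'=\max\sL(s^\circ)$.
Let $\kappa=\max\Delta(R^\bullet)$ and $N_2=\tau'(\kappa)$.

\emph{Step 1: Many heavy atoms produce an interval.}
Let $z$ be a factorization $a=u_1\cdots u_k$ with at least $N_2$ heavy atoms.
By Corollary~\ref{c-pattern} there are $i<l\le N_2$ and $y\le N_2$ such that
\[
u_{i+1}\cdots u_l=pw\qquad\text{with }p\in H_\Lambda,\ w\in H',\ [y,y+\kappa]\subset\sL(p).
\]
Put $b=wu_{l+1}\cdots u_k$, so that $a=u_1\cdots u_i\,p\,b$.
Adjacent elements of $\sL(b)$ differ by at most $\kappa$.
As in the commutative theory \cite[Chapter 4]{GHK}, adding $[y,y+\kappa]$ fills these gaps:
\[
I(z)=i+y+[\min\sL(b),\max\sL(b)]\subset\sL(a).
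\]
Clearly $\max I(z)\ge k-N_2$.
Applying \eqref{e-min} to $w$ gives $\min\sL(b)\le k+O(1)$.
Further, the sequence of $b$ lacks at most $qN_2$ terms of $s$.
Split off from $b$ a zero-sum sequence so that fewer than $q$ terms remain.
Then \eqref{e-min} and (Z2) give $\min\sL(b)\le m+O(1)$.
So there is a constant $C_1\in\bN$, depending only on $R$, with
\begin{equation}\label{e-interval}
\min I(z)\le\min\{k,m\}+C_1\qquad\text{and}\qquad\max I(z)\ge k-N_2.
\end{equation}

\emph{Step 2: The intervals overlap.}
Let $\kappa'\in\bN$, and suppose that $z$ has at least $N_2+\tau'(\kappa')$ heavy atoms.
Corollary~\ref{c-pattern}, applied to the heavy atoms after $u_l$, gives
\[
b=(x_1,s_1)\,p'\,(x_2,s_2)\qquad\text{in }H',\text{ with }p'\in H_\Lambda\text{ and }\max\sL(p')\ge\kappa'.
\]
Remove zero-sum subsequences from $s_1$ and $s_2$ until each has fewer than $q$ terms.
The removed terms form a zero-sum sequence that lacks at most $q(N_2+2)$ terms of $s$.
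By (Z2), $\max\sL(b)\ge\kappa'+m'-C_2$ for a constant $C_2\in\bN$ that depends only on $R$, and not on $\kappa'$.

Choose $\kappa'=C_1+C_2$, put $N_3=N_2+\tau'(\kappa')$, and call $z$ \emph{rich} if it has at least $N_3$ heavy atoms.
For rich $z$ we have shown
\begin{equation}\label{e-overlap}
[m+C_1,\ m'+C_1]\subset I(z).
\end{equation}

\emph{Step 3: Conclusion.}
A factorization that is not rich consists of $k_0<N_3$ heavy atoms and a factorization of a zero-sum sequence $s'$ that lacks at most $qN_3$ terms of $s$.
Its length lies in the subset $k_0+\sL(s')$ of $\sL(a)$.
By (Z2), this subset has minimum $m+O(1)$ and maximum $m'+O(1)$.
By (Z1), it is $(d,O(1))$-periodic, with $d$ depending only on $\cC$ and with $d=1$ if $\cC=0$.

If $a$ has no rich factorization, then $\sL(a)$ is the union of these subsets, and hence is $(d,O(1))$-periodic.
Otherwise, by \eqref{e-overlap}, the union of the $I(z)$ over all rich $z$ is an interval contained in $\sL(a)$.
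Every element of $\sL(a)$ lies within $O(1)$ of this interval, by \eqref{e-interval} for rich factorizations and by \eqref{e-overlap} for the others.
So $\sL(a)$ is $(1,O(1))$-periodic, and therefore also $(d,O(1))$-periodic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-group}]
Let $B$ be a block of $\cO G$, where $\cO=\widehat D_\fp$ has residue characteristic $p$, and suppose that $B$ has an irreducible projective lattice $P$.
We show that $B$ is a maximal order.

Let $V=K\otimes_DP$, and let $S$ be a Sylow $p$-subgroup of $G$.
As $P$ is free over the local ring $\cO S$, we have $\dim V=|S|\dim V^S$.
The absolutely irreducible constituents of $V$ are Galois conjugate.
So they all have the same degree, and their spaces of $S$-fixed vectors have the same dimension.
Hence their degree is divisible by $|S|$.

Let $\cO'$ be the valuation ring of a sufficiently large finite extension of $\widehat K_\fp$.
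By the Brauer--Nesbitt theorem on characters of defect zero \cite[\S16.4]{Serre}, each constituent corresponds to a direct factor of $\cO'G$ that is a full matrix ring over $\cO'$.
The primitive central idempotent of $\widehat K_\fp G$ belonging to $V$ is the sum of the identities of these factors.
It thus lies in $\cO G$, and it is the identity of $B$.
So $\cO'\otimes_\cO B$ is maximal, and hence $B$ is maximal.

The class group is finite by the Jordan--Zassenhaus Theorem, and it is trivial in the $p$-adic case.
Thus Theorem~\ref{t-main} applies.
If $G$ has no binary polyhedral quotient, then $\mathbb QG$ satisfies the Eichler condition, and $\bZ G$ is Hermite by Jacobinski's Cancellation Theorem \cite[\S51]{CR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-converse}]
Locally free $R$-modules of rank at least two have a free direct summand of rank one and satisfy cancellation \cite[\S\S8--9]{Bass}.
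So $M_m(R)$ is Hermite, with class group isomorphic to $\Cl(R)$.
We now form $H$ for the order $M_m(R)$.

Let $B$ be a block of $R$ of level at least $3$, and use the notation of Section~\ref{s-level}.
Since $gB\not\cong fB$ and $m\ge2r$, the module $gB\oplus(fB)^{2r}$ is a direct summand of $B^m$.
Thus $\Gamma$ is a corner ring of the block $M_m(B)$.
By Lemma~\ref{l-corner} it suffices to show that $H_\Gamma=\{b\in\Gamma^\bullet:\tilde b\in H\}$ has an infinite set of distances.

There is an $s\in\bN$ with $H_\Gamma=\{b\in\Gamma^\bullet:s\mid\ell(b)\}$.
If the class group is trivial, take $s=1$.
If $A$ is central simple, then $\chi$ extends to $(K\Gamma)^\times\cong\GL_{3r}(\widehat K_\fp)$, and so it factors through the determinant.
It vanishes on $\Gamma^\times$, whose determinants exhaust $\cO^\times$.
Hence it factors through $\ell$.

Let $n\ge3$ be a multiple of $s$.
Then $v_1,v_2\in H_\Gamma$, and by Proposition~\ref{p-gap} the element $a_n$ has a factorization in $H_\Gamma$ of length at most $2r$.
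Now take any factorization of $a_n$ in $H_\Gamma$, and refine it to one in $\Gamma^\bullet$.
If the refinement has no atom of type I, the original length is at most $2r$.
Otherwise it has at least $n$ atoms of type I.
An atom of $H_\Gamma$ cannot comprise $s+1$ consecutive atoms of type I, since at one of the $s$ cuts between them the left factor would lie in $H_\Gamma$.
It therefore comprises at most $(2r+1)s$ atoms of type I, and the original length is at least $n/((2r+1)s)$.

The second alternative does occur, because $h^s\in H_\Gamma$ is a left divisor of $a_n$.
Thus the sets $\sL(a_n)$ have unbounded gaps as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-iff}]
Since $\widehat A$ is split, a projective lattice $fB$ is irreducible if and only if $fBf=\cO f$, where $\cO=\widehat D$.
Suppose that such an $f$ exists and that $\lev(B)=0$.
If $g$ is a primitive idempotent with $gBf\ne0$, or equivalently $fBg\ne0$, then $f\in fBgBf$, and hence $gB\cong fB$.
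As $B$ is indecomposable, it is a full matrix ring over $\cO$.
Thus a block has level $0$ if and only if it is thick or maximal.

The ring $R_k$ is an order over the DVR $D[t]/(t^k-\pi)$.
For a block $B$ of $R$ put $B_k=B[t]/(t^k-\pi)$.
It has the same semisimple quotient as $B$, so the two rings have the same primitive idempotents up to conjugacy.
The modules $gB_kf$ arise from $gBf$ by extension of scalars.
Hence the $B_k$ are the blocks of $R_k$, and $\lev(B_k)=k\lev(B)$.

If (a) holds, it follows that all blocks of all $M_m(R_k)$ are thick or maximal.
So Theorem~\ref{t-main} gives (b) and (c).
Each of these implies (d), and (d) implies (e).
If (a) fails, then $R_3$ has a block of level at least $3$, and (e) fails by Theorem~\ref{t-converse}.
\end{proof}

\end{document}
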